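# Repeated Bursts: Phase-Coherent Timing up to the Parabolic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary formed by gravitational wave capture emits a long train of bursts, which can be added coherently only if each arrival time is predicted to a fraction of a burst width. Existing timing recursions and post-adiabatic expansions give no such guarantee when the binding energy changes by order unity in one passage. We give an explicit formula for all of the arrival times, consisting of the adiabatic inspiral time and three Hurwitz zeta terms. For local equations of motion with radiation reaction of strength $\varepsilon$, we prove that its error over $O(1/\varepsilon)$ bursts is $O(\varepsilon)$ burst widths, however long the first orbit is. The associated waveform has mismatch $O(\varepsilon^2)$. By comparison, the adiabatic time errs by order $\varepsilon^{-3/2}$ widths. The standard recursion errs by order $\varepsilon^{-1/2}$ widths, and no choice of its initial data makes that error tend to zero.

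## 1 Keywords

Gravitational Wave Capture, Burst Timing, Radiation Reaction, Hurwitz Zeta Function, Matched Filtering

## 2 Introduction

Close encounters in dense stellar systems can bind two compact objects on an almost parabolic orbit [1]. The resulting signal consists of short bursts separated by long quiet intervals. For $N$ comparable bursts, the signal-to-noise ratio grows as $N^{1/2}$ under matched filtering and only as $N^{1/4}$ under power stacking [2]. The better scaling requires an accurate timing model.

The timing model reviewed by Loutrel [3], and carried to third post-Newtonian (3PN) order by Loutrel & Yunes [4], is the recursion
$$
(E,L)_{k+1}=(E,L)_k+P_k\,(\langle\dot E\rangle,\langle\dot L\rangle)_k,\qquad t_{k+1}=t_k+P_k, \tag{1}
$$
where $P_k$ is the period of the $k$th orbit. Small errors in this model can destroy the match [3]. If one passage lowers the squared eccentricity $e^2$ by $\varepsilon$, the first periods after capture last at least of order $\varepsilon^{-3/2}$ burst widths. A small relative error is therefore not enough.

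Several refinements have appeared since. Arredondo & Loutrel [5] calibrated a recursion against numerical integrations, and Fumagalli et al. [6] derived non-averaged evolution equations. Blanco [7] and Placidi [8] constructed one-cycle maps from a Magnus expansion, with the latter explicitly requiring $|\Delta E/E|\ll1$. Post-adiabatic expansions were developed by Lynch et al. [9] and by Chandramouli et al. [10], who showed that the first post-adiabatic correction to the initial elements vanishes at a turning point. These expansions assume that the orbit changes slowly, which is false just after capture.

For the total merger time, this failure is well known. Gair, Kennefick & Larson [11], Toner [12] and Page [13] summed the leading approximation to the periods and obtained the Hurwitz function $\zeta(3/2,\cdot)$. Page also estimated the first correction. The leading term of our formula is theirs, but those results do not resolve times on the scale of a burst.

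This paper gives a timing model whose absolute error tends to zero for every burst, uniformly up to the capture threshold. To our knowledge, no earlier model has been shown to have this property. Section 3 sets up the dynamics, and Sec. 4 states and proves the formula. Section 5 gives its coefficients and proves lower bounds for earlier models, and Sec. 6 treats the waveform. We set $G=c=1$.

## 3 Eccentric Dynamics

Let $M$ be the total mass, $\mu$ the reduced mass, and $\eta=\mu/M$. Fix a length $p_*$ comparable to the semi-latus rectum. We measure lengths in units of $p_*$ and times in units of $(p_*^3/M)^{1/2}$, so that a burst has duration of order one. Define
$$
v=(M/p_*)^{1/2},\qquad \varepsilon=\frac{340\pi}{3}\,\eta v^5 .
$$
At leading order, $\varepsilon$ is the decrease of $e^2$ in a parabolic passage with semi-latus rectum $p_*$.

Consider planar motion governed by
$$
\ddot{\vec r}=-\frac1{r^2}\left[(1+\mathcal A)\,\vec n+\mathcal B\,\dot{\vec r}\,\right],\qquad \vec n=\vec r/r, \tag{2}
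$$
and put $u=1/r$, $w=\dot r$, $h=r^2\dot\phi>0$. We assume that $\mathcal A$ and $\mathcal B$ are analytic in $(u,w,h,\varepsilon)$, including at $u=0$, and that
$$
\mathcal A\to\mathcal A,\quad \mathcal B\to-\mathcal B\qquad\text{under}\qquad (w,\varepsilon)\to(-w,-\varepsilon). \tag{3}
$$
Thus time reversal preserves the conservative force and reverses the dissipative one.

The 3.5PN equations of motion in modified harmonic coordinates [14] have this form, with polynomial $\mathcal A$ and $\mathcal B$. Any further local terms obeying Eq. (3) may be added. We treat Eq. (2) as exact, and $\varepsilon$ as independent of $(v,\eta)$. All constants below are uniform on compact sets of $(v,\eta)$ on which the assumptions hold, and these sets may include $v=0$.

With primes denoting $d/d\phi$, Eq. (2) becomes
$$
u'=-\frac wh,\qquad w'=hu-\frac{1+\mathcal A+w\mathcal B}{h},\qquad h'=-\mathcal B,\qquad t'=\frac1{hu^2}. \tag{4}
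$$
The first three equations are regular at $u=0$. The parabolic singularity is confined to the equation for $t$.

We label an orbit by the values $z=(x,h)$ of $(u,h)$ at apocenter. Call $z$ *admissible* if the $\varepsilon=0$ solution through $(x,0,h)$ has $w'<0$ there, and reaches a next zero of $w$ at which $w'>0$ and $u>0$. This is an open condition, and it permits $x\le0$. In the Kepler problem $x=(1-e)/h^2$, and every $e>0$ is admissible.

By the implicit function theorem, the map $G_\varepsilon$ from one apocenter label to the next is analytic in $(z,\varepsilon)$. Reflection about pericenter shows that $G_0$ is the identity, so
$$
G_\varepsilon(z)=z+\varepsilon V(z)+O(\varepsilon^2).
$$
In the variables $(E,L)$, the balance laws identify $\varepsilon V$ with $P(\langle\dot E\rangle,\langle\dot L\rangle)$. The *adiabatic tracks* are the solutions of
$$
dz/ds=V(z),\qquad z(0)=(0,\ell). \tag{5}
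$$
Here $s/\varepsilon$ counts orbits from the parabolic point, and $\ell$ labels the track.

Let $P$ and $\Phi$ be the conservative radial period and the azimuth swept in that period. We will show that, along a track,
$$
P(s)=\alpha_0s^{-3/2}+\alpha_1s^{-1/2}+\alpha_2s^{1/2}+R(s), \tag{6}
$$
with $R$ continuously differentiable up to $s=0$. For $s<0$, set $R(s)=R(0)$ and $\Phi(s)=\Phi(0)$.

Fix $S>0$ and a compact interval $I$ of values of $\ell$. We assume:

* **(i)** The tracks are admissible for $0\le s\le S$, with $V^x(0,\ell)>0$ and $x>0$ for $s>0$.
* **(ii)** $d\alpha_0/d\ell\ne0$ on $I$.

Physically, a parabolic passage loses energy, and the loss depends on the angular momentum. By Eq. (18) below, both conditions hold for PN binaries with small $v$, down to any fixed positive eccentricity.

## 4 Timing Model

Given constants $\theta>0$, $\ell$, $t_*$ and $\phi_*$, put $\nu_n=n+\theta-\frac12$. The model for the time and azimuth of the $n$th pericenter is
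$$
\boxed{\;\bar t_n=t_*+\frac1\varepsilon\int_0^{\varepsilon\nu_n}R(s)\,ds-\sum_{i=0}^{2}\alpha_i\,\varepsilon^{\,i-3/2}\,\zeta\!\left(\tfrac32-i,\;n+\theta\right)\;} \tag{7}
$$
$$
\bar\phi_n=\phi_*+\frac1\varepsilon\int_0^{\varepsilon\nu_n}\Phi(s)\,ds. \tag{8}
$$
Its only inputs are the conservative frequencies and the orbit-averaged fluxes.

**Theorem 1.** *There are $C,\varepsilon_0>0$ with the following property for $0<\varepsilon<\varepsilon_0$. Take any solution of Eq. (2) that has an apocenter on a track $\ell_{\rm in}\in I$, at $0<s_{\rm in}\le S$. Let $(t_n,\phi_n)$ describe its pericenters, with $n=0$ the one preceding that apocenter. Then there are constants $\theta,\ell,t_*,\phi_*$ such that*
$$
|t_n-\bar t_n|+|\phi_n-\bar\phi_n|\le C\varepsilon\qquad\text{for}\quad 0\le n\le N=1+\lfloor(S-s_{\rm in})/\varepsilon\rfloor .
$$
*Moreover, $(\varepsilon\theta,\ell)=(s_{\rm in},\ell_{\rm in})+O(\varepsilon^2)$.*

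Captures have $\theta\lesssim1$. The constant $C$ is independent of $s_{\rm in}$, so the bound survives the limit $\theta\to0$, in which the first period diverges.

The proof has four steps:

1. Show that the apocenter map follows the adiabatic flow up to $O(\varepsilon^3)$.
2. Isolate the singularity of the exact time between bursts.
3. Choose the track so that this singularity does not amplify the error.
4. Sum the periods.

### 4.1 Orbital evolution

By Eq. (3), the reflection $(\phi,w,\varepsilon)\to(-\phi,-w,-\varepsilon)$ preserves the first three of Eqs. (4). Hence $G_{-\varepsilon}\circ G_\varepsilon$ is the identity. Writing $G_\varepsilon=z+\varepsilon V+\varepsilon^2V_2+\dots$, the $\varepsilon^2$ term of this identity gives $2V_2=DV\cdot V$.

The flow $\Psi_\varepsilon$ of $V$ has the same second-order term. Therefore
$$
G_\varepsilon-\Psi_\varepsilon=\varepsilon^3\times(\text{an analytic function of }z,\varepsilon). \tag{9}
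$$
This argument is familiar from symmetric integrators [15], and it agrees with the turning-point cancellations of [8, 10]. The variables of Eq. (4) make it uniform across $x=0$.

### 4.2 Orbital period

For $x>0$, let $P_\varepsilon(z)$ and $\Phi_\varepsilon(z)$ be the exact time and angle between the two pericenters adjacent to the apocenter $z$. The reflection exchanges these pericenters, so both functions are even in $\varepsilon$. The function $\Phi_\varepsilon$ is analytic across $x=0$.

Let $\psi$ be the azimuth measured from apocenter. Since $u$ has a nondegenerate minimum there and is monotonic on either side,
$$
u=x+\psi^2U(\psi;z,\varepsilon), \tag{10}
$$
with $U$ analytic and positive between the pericenters. Near $\psi=0$, use the variable $\chi=\psi U^{1/2}$, and fix a small $\chi_0>0$.

The part of $P_\varepsilon=\int d\psi/(hu^2)$ outside $|\chi|\le\chi_0$ is analytic for $|x|<\chi_0^2/2$. The remaining part is
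$$
\int_{-\chi_0}^{\chi_0}\frac{g(\chi^2)\,d\chi}{(x+\chi^2)^2},
$$
where $g(\chi^2)$ is the even part of $h^{-1}d\psi/d\chi$. The function $g$ is analytic in $(\chi^2,z,\varepsilon)$, and $g(0)>0$. Expanding it about $\chi^2=-x$ gives
$$
g(\chi^2)=g_0+g_1\,(x+\chi^2)+(x+\chi^2)^2g_2(\chi^2),
$$
with $g_0,g_1,g_2$ analytic.

The $g_2$ term has an analytic integral. The other two integrals may be extended to the real line at the cost of further analytic terms. They then equal $\pi g_0/(2x^{3/2})$ and $\pi g_1/x^{1/2}$. Thus, for small $x>0$,
$$
P_\varepsilon=q_\varepsilon^{-3/2}+B_\varepsilon,\qquad q_\varepsilon=x\left(\tfrac\pi2g_0+\pi xg_1\right)^{-2/3}, \tag{11}
$$
with $q_\varepsilon$ and $B_\varepsilon$ analytic across $x=0$. Every piece of this construction is invariant under the reflection, so both are even in $\varepsilon$.

Let $q$ denote $q_\varepsilon$ at $\varepsilon=0$, extended away from $x=0$ as $x$ times a smooth positive function. Then $B=P-q^{-3/2}$ is smooth near all of the tracks.

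We now absorb the $\varepsilon$ dependence of the singular term into the label. Near $x=0$, solve $q(\tilde x,h)=q_\varepsilon(x,h)$ for $\tilde x$. The solution is even in $\varepsilon$, equals $x$ at $\varepsilon=0$, and vanishes at $x=0$. Hence $\tilde x=x(1+\varepsilon^2\kappa)$ with $\kappa$ analytic. Multiply $\kappa$ by a smooth cutoff equal to one near $x=0$, and put $\tilde z=(\tilde x,h)$.

Where the cutoff equals one, Eq. (11) gives $P_\varepsilon(z)=P(\tilde z)+O(\varepsilon^2)$. Elsewhere $x$ is bounded below, and evenness gives the same estimate. Conjugating a map that is $O(\varepsilon)$ from the identity by one that is $O(\varepsilon^2)$ from the identity changes it by $O(\varepsilon^3)$. So Eq. (9) persists in the new label, with a smooth remainder.

Dropping the tildes, the label $z_k$ of the orbit between bursts $k$ and $k+1$ satisfies
$$
\begin{aligned}
z_{k+1}&=\Psi_\varepsilon(z_k)+\varepsilon\rho\,d(z_k),\\
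t_{k+1}-t_k&=P(z_k)+O(\rho),\qquad \phi_{k+1}-\phi_k=\Phi(z_k)+O(\rho),
\end{aligned} \tag{12}
$$
with $\rho=\varepsilon^2$ and with $d$ uniformly bounded and uniformly Lipschitz.

### 4.3 Accumulation of errors

Theorem 1 is now the case $\rho=\varepsilon^2$ of the following statement, which also covers imperfectly known fluxes.

**Theorem 2.** *Let $V\in C^3$, $q\in C^4$ and $B,\Phi\in C^2$ near the tracks, with $q/x$ continuous and positive and $P=q^{-3/2}+B$. Assume (i) and (ii). Suppose that $z_0$ lies on a track $\ell_{\rm in}\in I$ at $0<s_{\rm in}\le S$, and that Eq. (12) holds with $d$ uniformly bounded and Lipschitz. For sufficiently small $\varepsilon$ and $\rho$, Eqs. (7)–(8) then hold for $0\le n\le N$ with error at most $C(\varepsilon+\rho/\varepsilon)$, for constants with $(\varepsilon\theta,\ell)=(s_{\rm in},\ell_{\rm in})+O(\rho)$.*

The assumptions are open, so $I$ and $S$ may be enlarged slightly whenever needed. We compare $z_k$ with a sequence $\bar z_k=\Psi_{k\varepsilon}(\bar z_0)$. Write $q_k=q(z_k)$, $\bar q_k=q(\bar z_k)$ and $F=(q\circ\Psi_\varepsilon-q)/\varepsilon$. Then
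$$
q_{k+1}-q_k=\varepsilon F(z_k)+\varepsilon\rho\,\hat d(z_k),\qquad \bar q_{k+1}-\bar q_k=\varepsilon F(\bar z_k),
$$
where $F$ is uniformly $C^2$, and $\hat d$ is bounded and Lipschitz.

On $x=0$ we have $F=V\cdot\nabla q+O(\varepsilon)=\alpha_0^{-2/3}+O(\varepsilon)$, also after one derivative. By (ii), the derivative of $F$ along the level curves of $q$ is bounded away from zero near this line. If $s_{\rm in}$ is below a small fixed value, we can therefore choose $\bar z_0=z_0+O(\rho)$ so that
$$
q(\bar z_0)=q(z_0),\qquad F(\bar z_0)=F(z_0)+\rho\,\hat d(z_0). \tag{13}
$$
This choice matches the singular parts of the first *two* periods. For larger $s_{\rm in}$, take $\bar z_0=z_0$. In either case, $\bar z_k$ lies on a nearby track $\ell$ at $s_k=\varepsilon(k+\theta)$, for some $\theta>0$.

Let $\Delta_k=z_k-\bar z_k$. From $|\Delta_{k+1}-\Delta_k|\le C\varepsilon(|\Delta_k|+\rho)$ and Grönwall's inequality,
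$$
|\Delta_k|\le C\rho,\qquad |\Delta_k-\Delta_0|\le C\rho\,k\varepsilon . \tag{14}
$$
In the case of larger $s_{\rm in}$, $q$ is bounded below, so each period has error $O(\rho)$.

In the other case, consider
$$
D_k=F(z_k)-F(\bar z_k)+\rho\,\hat d(z_k)=\int_0^1\nabla F(\bar z_k+y\Delta_k)\,dy\cdot\Delta_k+\rho\,\hat d(z_k).
$$
Equation (13) gives $D_0=0$. Between steps $0$ and $k$, the integral and $\hat d$ change by $O(k\varepsilon)$, while $\Delta_k$ changes by $O(\rho k\varepsilon)$. Thus $|D_k|\le C\rho k\varepsilon$, and
$$
|q_k-\bar q_k|=\varepsilon\Big|\sum_{m<k}D_m\Big|\le C\rho\,(k\varepsilon)^2. \tag{15}
$$
Since $\bar q_k\ge ck\varepsilon$ for some $c>0$, we have $q_k\ge\bar q_k/2>0$ for small $\rho$. In particular, every orbit is bound.

The period error is $O(\rho)$ for $k=0$, because $q_0=\bar q_0$. For $k\ge1$,
$$
|P(z_k)-P(\bar z_k)|\le C(k\varepsilon)^{-5/2}\rho\,(k\varepsilon)^2+C\rho\le C\rho\,(k\varepsilon)^{-1/2}.
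$$
Summing over $O(1/\varepsilon)$ orbits gives, in both cases,
$$
t_n-t_0=\sum_{k<n}P(s_k)+O(\rho/\varepsilon),\qquad \phi_n-\phi_0=\sum_{k<n}\Phi(s_k)+O(\rho/\varepsilon). \tag{16}
$$
Without the second condition in Eq. (13), the right side of Eq. (15) would be $C\rho k\varepsilon$. The timing bound would then be only $O(\rho\,\varepsilon^{-3/2})$.

### 4.4 Re-summation

Along a track, $q(s)/s$ is positive and $C^3$. Let $\alpha_0,\alpha_1,\alpha_2$ be the first three Taylor coefficients of $[q(s)/s]^{-3/2}$. Taylor's theorem gives Eq. (6), with $|d^2R/ds^2|\le Cs^{-1/2}$. Hence $dR/ds$ has bounded total variation, including its possible jump at $s=0$.

The mean of $R$ over a cell of width $\varepsilon$ differs from its midpoint value by at most $\varepsilon/8$ times the variation of $dR/ds$ on that cell. Adding the cells gives
$$
\sum_{k<n}R(s_k)=\frac1\varepsilon\int_{\varepsilon\nu_0}^{\varepsilon\nu_n}R\,ds+O(\varepsilon),
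$$
and likewise for $\Phi$. The three powers in Eq. (6) are summed exactly by
$$
\sum_{k<n}(k+\theta)^{-\sigma}=\zeta(\sigma,\theta)-\zeta(\sigma,n+\theta).
$$
Inserting these sums into Eq. (16), and absorbing the terms independent of $n$ into $t_*$ and $\phi_*$, proves Theorems 2 and 1. ∎

This treatment of an endpoint singularity follows Navot's extension of the Euler–Maclaurin formula [16].

For $n\ge1$, Eq. (7) can be written in terms of the usual adiabatic time $T(s)=\varepsilon^{-1}\int^sP\,ds$ as
$$
\bar t_n=\text{const}+T(\varepsilon\nu_n)-\sum_{i=0}^2\alpha_i\varepsilon^{\,i-3/2}\left[\zeta\!\left(\tfrac32-i,\nu_n+\tfrac12\right)+\frac{\nu_n^{\,i-1/2}}{i-1/2}\right]. \tag{17}
$$
The brackets are bounded for $\nu_n\ge\frac12$ and decay as $\nu_n^{\,i-5/2}$. An existing adiabatic model can thus be corrected by adding three terms.

## 5 Post-Newtonian Binaries

We now evaluate the coefficients for non-spinning binaries, determine the PN order needed in the inputs, and compare with earlier models.

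### 5.1 Explicit coefficients

Use the labels $b=-2E/(\mu v^2)$ and $\lambda=L/(\mu\sqrt{Mp_*})$, and choose $p_*$ so that $\lambda=1$ at $s=0$. Put $j=b\lambda^2$, which equals $1-e^2$ at Newtonian order. In these variables, the known 1PN losses and period [8, 17, 18] read
$$
\begin{aligned}
\frac{db}{ds}&=\lambda^{-7}\left[1-\frac{366}{425}j+\frac{37}{425}j^2+\frac{v^2}{\lambda^2}\left(c_0-c_1j+O(j^2)\right)\right],\\
\frac{d\lambda}{ds}&=-\lambda^{-4}\left[\frac{90}{425}-\frac{42}{425}j+\frac{v^2}{\lambda^2}\left(c_2+O(j)\right)\right],\\
P&=2\pi\left[b^{-3/2}+\frac{15-\eta}{8}v^2\,b^{-1/2}\right],
\end{aligned} \tag{18}
$$
where
$$
c_0=\frac{2373}{200}-\frac{1127}{170}\eta,\qquad c_1=\frac{6777}{680}-\frac{159}{17}\eta,\qquad c_2=\frac{1077}{680}-\frac{47}{34}\eta .
$$
Let $b^{(m)}$ be the $m$th derivative of $b$ at $s=0$. Differentiating Eq. (18) gives, to 1PN order,
$$
b^{(1)}=1+c_0v^2,\qquad \frac{b^{(2)}}{b^{(1)}}=\frac{264}{425}+v^2\left(\frac{36}{85}c_0-c_1+7c_2\right),\qquad b^{(3)}=\frac{160876}{180625}+O(v^2).
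$$
The number $264/425$ also appears in [13]. Expanding $P$ yields
$$
\begin{aligned}
\alpha_0&=2\pi\,[b^{(1)}]^{-3/2},\\
\frac{\alpha_1}{\alpha_0}&=-\frac{198}{425}-\left(\frac{92967}{34000}-\frac{32129}{14450}\eta\right)v^2,\\
\frac{\alpha_2}{\alpha_0}&=-\frac{7549}{180625}+O(v^2).
\end{aligned} \tag{19}
$$
The expression for $\alpha_0$ remains valid at higher PN order. It involves only the energy radiated in a parabolic passage, which is known through 3PN [19].

At leading order the track is Peters' solution [17],
$$
\lambda^2=e^{12/19}\left(\frac{304+121e^2}{425}\right)^{870/2299},\qquad ds=-\frac{850\,\lambda^5\,de}{e\,(304+121e^2)},
$$
and $T$ is his inspiral-time integral.

### 5.2 Truncation and hereditary terms

Suppose that $V$, $q/x$, $B$ and $\Phi$ are replaced by PN truncations with smooth errors $O(v^m)$. The relabeling of Sec. 4.2, with $v^m$ in place of $\varepsilon^2$, makes the two functions $q$ agree near $x=0$. Equation (12) then holds with $\rho=\varepsilon^2+v^m$, and Theorem 2 bounds the timing error by
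$$
O(\varepsilon+v^{m-5}/\eta).
$$
Inputs through relative 2.5PN order ($m=6$) therefore give a vanishing error as $v\to0$ at fixed $\eta$, just as for circular inspirals. This gain comes from Eq. (13). Without it, the bound $v^m\varepsilon^{-3/2}$ would call for 3.5PN inputs.

In Eq. (17), $\alpha_0$ must be computed from the same flux as $T$. However, errors $O(v^3)$ in $\alpha_1$ and $O(v^2)$ in $\alpha_2$ change that equation by only $O(v^{1/2})$ at fixed $\eta$. For a vanishing error, the two ratios in Eq. (19) thus suffice whatever PN order is used for $T$.

Hereditary forces, which begin at relative 1.5PN order in the flux, are not of the form (2). Their averaged fluxes [18, 20] can be inserted in the model, and Theorem 2 applies provided that its smoothness assumptions and Eq. (12) hold. We have not derived those hypotheses from the nonlocal equations of motion.

### 5.3 Comparison with earlier models

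Consider Newtonian motion with the 2.5PN force and known masses. Take $\ell_{\rm in}=1$ and $s_{\rm in}=\varepsilon\theta$, with $\theta>0$ fixed as $\varepsilon\to0$. The largest timing errors are as follows.

| Model | Error in burst widths |
|---|---|
| Adiabatic time, with any constants | at least $c\,\varepsilon^{-3/2}$ |
| Recursion (1), with the true initial data | at least $c\,\varepsilon^{-1/2}$ |
| Recursion (1), with any initial data | does not tend to zero |
| Equation (7) | $O(\varepsilon)$ |

The last line is Theorem 1. We prove the other three in turn.

*The adiabatic time.* Expanding Eq. (7) in $\varepsilon$ at fixed eccentricity replaces the zeta functions by their asymptotic series, the first being
$$
\zeta\!\left(\tfrac32,\nu+\tfrac12\right)\sim\sum_{m\ge0}\frac{\mathsf B_{2m}(\frac12)\,\Gamma(2m+\frac12)}{(2m)!\,\Gamma(\frac32)}\,\nu^{-2m-1/2}.
$$
Here $\mathsf B_{2m}$ are Bernoulli polynomials, and none of the coefficients vanishes. Keeping one term of each series gives $T$. We show that every finite truncation fails.

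Let $Z(\nu)$ be a partial sum of the displayed series. Suppose that constants $\theta'>0$ and $\ell'\in I$ achieve error $o(\varepsilon^{-3/2})$ along a sequence $\varepsilon\to0$. After multiplication by $\varepsilon^{3/2}$, the true $k$th interval tends to $2\pi(k+\theta)^{-3/2}$. The predicted interval would tend to zero if $\theta'\to\infty$, so we may assume that $\theta'$ and $\ell'$ converge. Summing the limiting intervals over $k\ge n$ gives
$$
\alpha_0(\ell')\,Z(n+\theta'-\tfrac12)=2\pi\,\zeta(\tfrac32,n+\theta)\qquad(n\ge1).
$$
The first two orders at large $n$ force $\alpha_0(\ell')=2\pi$ and $\theta'=\theta$. The first omitted coefficient must then vanish, which is a contradiction.

*The recursion with the true initial data.* In the labels $(b,\lambda)$, Eq. (1) is $\hat z_{k+1}=\hat z_k+\varepsilon V(\hat z_k)$. For fixed $k$ it gives $\hat b_k-\bar b_k=-\frac12k\varepsilon^2b^{(2)}+O(\varepsilon^3)$. Taking $\hat t_0=t_0$, for each fixed $n\ge2$ we obtain
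$$
\hat t_n-t_n=\frac{396\pi}{425}\,\varepsilon^{-1/2}\sum_{k<n}\frac{k}{(k+\theta)^{5/2}}+O(\varepsilon^{1/2}).
$$

*The recursion with any initial data.* Suppose that its largest error tends to zero along a sequence $\varepsilon\to0$. The first two intervals then force $\hat b_k-\bar b_k=o(\varepsilon^{5/2})$ for $k=0,1$. Subtracting these relations gives
$$
V^b(\hat z_0)-V^b(\bar z_0)=\tfrac\varepsilon2(DV\cdot V)^b(\bar z_0)+o(\varepsilon^{3/2}). \tag{20}
$$
Along the track, define $\xi(s)$ by
$$
\frac{d\xi}{ds}=DV\cdot\left(\xi-\tfrac12V\right),\qquad \xi^b(0)=\frac{d\xi^b}{ds}(0)=0 .
$$
Since $\partial_\lambda V^b<0$ for $0\le j\le1$, these conditions fix $\xi^\lambda(0)$. Equation (20) then gives $\hat\lambda_0-\bar\lambda_0=\varepsilon\xi^\lambda(0)+o(\varepsilon^{3/2})$.

By Taylor's theorem, the remainder $\delta_k=\hat z_k-\bar z_k-\varepsilon\xi(s_k)$ obeys $|\delta_{k+1}-\delta_k|\le C\varepsilon|\delta_k|+C\varepsilon^3$. Hence $\delta_k=o(\varepsilon^{3/2})$ and $\delta_k^b=(k+1)\,o(\varepsilon^{5/2})$, uniformly in $k$. Its total contribution to the arrival times is $o(1)$. The error accumulated up to $s$ therefore tends to
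$$
-3\pi\int_0^sb^{-5/2}\,\xi^b\,ds. \tag{21}
$$
At $s=0$, Eq. (18) gives $V=(1,-18/85)$ and $\xi-V/2=(-1/2,\,183/2975)$, so that
$$
\frac{d^2\xi^b}{ds^2}=D^2V^b\!\left(V,\xi-\tfrac12V\right)+DV^b\cdot\left(\frac{d\xi}{ds}-\tfrac12DV\cdot V\right)=-\frac{163181}{1264375}\ne0 .
$$
Thus Eq. (21) does not vanish identically, which is a contradiction. ∎

## 6 Matched Filtering

To build a template, let the binary follow the conservative orbit $\bar z_k$ during $\bar t_k\le t<\bar t_{k+1}$, leaving pericenter at time $\bar t_k$ with azimuth $\bar\phi_k$. Bars will denote this motion. Under the assumptions of Theorem 1, we claim that
$$
|u/\bar u-1|+|w-\bar w|+|h-\bar h|+|\phi-\bar\phi|\le C\varepsilon\qquad(\bar t_0\le t<\bar t_N). \tag{22}
$$

First compare the two motions at equal $\psi$, on an interval extending slightly past both pericenters. Equations (14)–(15) give $x_k/\bar x_k=1+O(\varepsilon^2)$. By Eq. (10), $u/\bar u=1+O(\varepsilon)$, and $\bar u$ is comparable to $\bar x_k+\psi^2$. The values of $w$, $h$ and $\phi$ agree to $O(\varepsilon)$.

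By Theorem 1 and Eq. (16), the two clocks agree to $O(\varepsilon)$ at both pericenters. Integrating $t'=1/(hu^2)$ from the nearer one, the times at which the motions reach $\psi$ differ by at most
$$
C\varepsilon\left[1+\int_{|\psi|}^\infty\frac{d\chi}{(\bar x_k+\chi^2)^2}\right]\le C\varepsilon\,\bar u^{-3/2}.
$$
The angular velocity is $\bar h\bar u^2$, and $|d\bar u/d\psi|\le C\bar u^{1/2}$. This time offset therefore corresponds to an angle $O(\varepsilon\bar u^{1/2})$, over which $\bar u$ changes by a fraction $O(\varepsilon)$. This proves Eq. (22).

Now let $H$ be any instantaneous PN strain, that is, a smooth function of $(u,w,h,\phi,\varepsilon)$ that is periodic in $\phi$. By Eq. (4), $\dot H$ is $u^2$ times such a function. Define the template $\bar H$ by evaluating this expression for $\dot H$ on the barred motion, and restrict both derivatives to $[\bar t_0,\bar t_N]$. For $\delta H=H-\bar H$, Eq. (22) gives $|\delta\dot H|\le C\varepsilon u^2$. Hence
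$$
\int|\delta\dot H|^2dt\le C\varepsilon^2\int\frac{u^2}{h}\,d\phi\le C\varepsilon^2N .
$$

Suppose that the noise spectrum has $f^2S_n(f)$ bounded below. By Parseval's theorem, the noise-weighted norm obeys $(\delta H|\delta H)\le C\varepsilon^2N$. If the bursts are in band, so that $(H|H)\ge cN$, the match $\mathcal M$ satisfies
$$
1-\mathcal M\le\frac{(\delta H|\delta H)}{(H|H)}=O(\varepsilon^2),
$$
uniformly up to the capture threshold. The template therefore recovers the full $N^{1/2}$ signal-to-noise ratio, apart from a fraction $O(\varepsilon^2)$.

These results are asymptotic, and their constants have not been evaluated numerically. They cover the burst train down to any fixed positive eccentricity and away from the plunge. For close captures, the PN truncation error of Sec. 5.2 will be the practical limit, and Theorem 2 specifies the flux accuracy that suffices to overcome it.

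## References

1. R. M. O'Leary, B. Kocsis and A. Loeb, arXiv:0807.2638.
2. K. S. Tai, S. T. McWilliams and F. Pretorius, arXiv:1403.7754.
3. N. Loutrel, *Repeated Bursts: Gravitational Waves from Highly Eccentric Binaries*, arXiv:2009.11332.
4. N. Loutrel and N. Yunes, arXiv:1702.01818.
5. J. N. Arredondo and N. Loutrel, arXiv:2101.10963.
6. G. Fumagalli, N. Loutrel, D. Gerosa and M. Boschini, arXiv:2502.06952.
7. F. M. Blanco, arXiv:2607.24335.
8. A. Placidi, arXiv:2609.01713.
9. P. Lynch, A. Buonanno, A. Gamboa and M. van de Meent, arXiv:2606.30594.
10. R. S. Chandramouli, N. Arredondo, L. J. Gomes Da Silva and N. Yunes, arXiv:2611.14627.
11. J. R. Gair, D. J. Kennefick and S. L. Larson, Astrophys. J. **639**, 999 (2006).
12. J. Toner, arXiv:1706.03159.
13. D. N. Page, JCAP **07**, 017 (2024), arXiv:2405.13673.
14. L. Blanchet, Living Rev. Relativ. **17**, 2 (2014).
15. E. Hairer, C. Lubich and G. Wanner, *Geometric Numerical Integration*, 2nd ed. (Springer, 2006).
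16. I. Navot, J. Math. and Phys. **40**, 271 (1961).
17. P. C. Peters, Phys. Rev. **136**, B1224 (1964).
18. K. G. Arun, L. Blanchet, B. R. Iyer and M. S. S. Qusailah, Phys. Rev. D **77**, 064035 (2008); K. G. Arun, L. Blanchet, B. R. Iyer and S. Sinha, Phys. Rev. D **80**, 124018 (2009).
19. G. Cho, S. Dandapat and A. Gopakumar, arXiv:2111.00818; G. Cho, arXiv:2203.10872.
20. N. Loutrel and N. Yunes, arXiv:1607.05409.
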